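\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}}
\newcommand{\Qt}{\widetilde{\mathbb{Q}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bb}{\mathbf}

\title{\textbf{Groups and fields interpretable in }$\Th(\Zt,+,\cdot)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

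\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for all groups interpretable in the ring $\Zt$ of algebraic integers, or in any model of its theory. Up to finite index and finite central kernels, each is an extension of a congruence subgroup of an algebraic group by the group of sections of a family of groups interpretable in algebraically closed valued fields. We deduce that the infinite definably simple groups are the simple algebraic groups over the fraction field, that the fraction field is the only infinite interpretable field, and that every interpretation of $\Zt$ in itself is definably isomorphic to the identity.
\end{abstract}

\setcounter{section}{-1}
\section{Notation}
We write $T$ for the complete theory of the ring $\Zt$ of all algebraic integers and $\Qt$ for the field of algebraic numbers. We work in a monster model $\M\models T$ with all its imaginary sorts, so `definable' means `interpretable with parameters'. The underlying ring is $R$, and its fraction field is the algebraically closed field $K$. The letters $M,M_1,\dots$ denote small elementary submodels, and $K_M$ is the field of $M$. For a set $C$ we put $k(C)=\acl(C)\cap K$. Varieties are irreducible and are identified with their $K$-points.

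ACVF is the theory of non-trivially valued algebraically closed fields, here always of characteristic $0$. We write $v$, $\Oo$ and $\mm$ for the valuation, its ring and its maximal ideal. A \emph{local formula} is a formula of ACVF with parameters from $K$. By quantifier elimination, one with variables in the field sort may be taken quantifier-free. For a field $E$, we give the set $\Val(E)$ of its valuation rings the compact topology whose clopen sets are defined by quantifier-free formulas over $E$.

\section{Introduction}
The ring $\Zt$ is decidable \cite{vdD}, but it is wild in the sense of classification theory for the same reason as Skolem arithmetic $\Th(\mathbb N,\cdot)$: it interprets an infinite Boolean algebra of sets of primes. Stonestrom \cite{St} set out to find the tame structure inside Skolem arithmetic, and determined its imaginaries and its $\varnothing$-definable stably embedded sets. Derakhshan and Hrushovski \cite{DH} extended the analysis of imaginaries to infinite products and the adeles, proved structure theorems for groups interpretable in atomic Boolean algebras, and singled out $\Zt$ as a case beyond their results. It is not a product, since an algebraic number cannot be changed at one prime and left alone at the others. Our aim is to determine which groups and fields occur in it.

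There are two evident sources of groups. \emph{Congruence groups}, such as $\SL_n(R)$, $R^\times$ or the $K$-points of an abelian variety, are cut out of a connected algebraic group by an open subgroup at each prime. \emph{Local groups}, such as $K/R$, $K^\times/R^\times$ or $\SL_n(R/aR)$ for $a\ne0$, consist of the sections of a family of groups interpretable in ACVF. (See Definitions \ref{def:local} and \ref{def:cong}.) Our main result, Theorem \ref{main}, says that every interpretable group $G$ has definable normal subgroups $N\leqslant G^0$ such that
\[
G/G^0\text{ is finite},\qquad G^0/N\cong\Gamma/\Phi',\qquad N\cong\Lambda/\Phi,
\]
where $\Gamma$ is a congruence group, $\Lambda$ is a local group, and $\Phi',\Phi$ are finite central subgroups. We do not classify the groups interpretable in ACVF, nor the extensions that occur. The theorem nevertheless identifies all infinite definably simple groups and all infinite fields. As far as we know, such results were previously available only with finitely many valuations; see for instance \cite{HHP} for fields interpretable in a valued field.

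Section 2 collects the tools. The quantifier elimination there is a form of the results of \cite{vdD,DM,PS}, and Appendix A derives it from Rumely's local-global principle \cite{Ru}. We also need coordinates for imaginaries, as in \cite{St,DH}; for finitely many valuations compare \cite{MR,GL}. Appendix B obtains them from \cite{HHM}, following Hrushovski's strategy of coding a definable type \cite{Jo}.

In Section 3 we construct $N$. It consists of the values of the definable, finitely additive, $G$-valued measures on the Boolean algebra of sets of primes. The main step is a pigeonhole argument that produces such measures. The underlying observation, that disjoint sets of primes behave as orthogonal sorts, connects this section with \cite{BM,Wa}.

In Section 4 we treat $G/N$. As in Hrushovski and Pillay \cite{HP}, the group configuration theorem relates generic elements of $G/N$ to those of an algebraic group. The work lies in making this relation a homomorphism onto a subgroup of finite index, which can fail in other structures, as $[0,1)$ with addition modulo $1$ shows in the real field. Section 5 contains the main theorem and its consequences.

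\section{Lemmas and constructions}
\subsection{Quantifier elimination}
Each maximal ideal $\pp$ of $\Zt$ gives a model $(\Qt,\Zt_\pp)$ of ACVF. For a local sentence $\theta$, let $[\theta]$ be the set of $\pp$ at which $\theta$ holds. Call a set of maximal ideals \emph{bounded} if it consists of those above a finite set of primes of some number field. Class groups being finite, these are the sets $Z(a)=[v(a)>0]$ with $0\neq a\in\Zt$. The bounded sets and their complements form an atomless Boolean algebra $B$, which contains every $[\theta]$.

We have $Z(a)\subseteq Z(b)$ if and only if $a$ and $1-bc$ are comaximal for all $c$. Also $\Zt$ is a B\'ezout domain, and $[v(a)>v(b)]=Z(a/g)$ when $b\ne0$ and $(a,b)=(g)$. So $B$, boundedness and the maps $c\mapsto[\theta(c)]$ are $\varnothing$-definable, and make sense in $\M$. We say that $\theta$ holds \emph{on} $w\in B$ if $w\leqslant[\theta]$.

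A \emph{place} is an ultrafilter $\xi$ on $B$. It gives a valuation ring $\{a\in K:[a\in\Oo]\in\xi\}$. The unbounded elements form a place $\infty$, whose valuation is trivial. The other places are called \emph{finite}, and every non-zero element of $B$ belongs to one. A finite place makes $K$ a model of ACVF; at $\infty$ we evaluate formulas in any model of ACVF extending the trivially valued field $K$. In both cases $\theta$ holds at $\xi$ if and only if $[\theta]\in\xi$. For a subfield $F\subseteq K$, let $X(F)\subseteq\Val(F)$ be the closed set of restrictions of places to $F$.

The following is a standard consequence of quantifier elimination in ACVF and of the fact that proper subvarieties are nowhere dense in the valuation topology.

\begin{fact}\label{dense}
Let a variety $V$ and a formula $\theta$ be defined over an algebraically closed subfield $F$ of a model of ACVF. The following are equivalent: $\theta$ defines a Zariski dense subset of $V$; this subset has non-empty interior in the valuation topology of $V$; some valuation on $F(V)$ extending that of $F$ makes $\theta$ true at the generic point.
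\end{fact}

We then say that $\theta$ is \emph{dense in} $V$. This is a local formula in the parameters of $V$ and $\theta$. Call $(V,\theta)$ \emph{admissible} if $[\theta\text{ is dense in }V]=1$ and $\theta$ holds at the generic point of $V$ for the trivial valuation on $K(V)$. The next two statements are proved in Appendix A.

\begin{lemma}\label{LG}
Suppose $(V,\theta)$ is admissible and $[\theta\wedge\psi_i\text{ is dense in }V]\neq0$ for $i=1,\dots,l$. Then the points $a\in V$ with $[\theta(a)]=1$ and all $[\psi_i(a)]\neq0$ are Zariski dense in $V$.
\end{lemma}

\begin{theorem}\label{QE}
Let $F\subset K$ be a small algebraically closed field.
\begin{enumerate}
\item Let $E\supseteq F$ be a small algebraically closed field, and let $Y\subseteq\Val(E)$ be a closed set that contains the trivial valuation and restricts onto $X(F)$. Then some $F$-embedding $j:E\to K$ carries $Y$ onto $X(jE)$. We may take $jE$ algebraically independent over $F$ from any given small set.
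\item Any field isomorphism $F\to F'\subset K$ carrying $X(F)$ onto $X(F')$ is elementary.
\end{enumerate}
\end{theorem}

\subsection{Local elements}
In ACVF, let $L_n$ be the sort of all sets $g\Oo^n$ and $g(x+\mm\Oo^n)$, with $g\in\GL_n$ and $x\in\Oo^n$. This is the union of the sorts $S_n$ and $T_n$ of \cite{HHM}. For such $g,x$ and $0\ne a\in\Oo$, let $\pi(g,x,a)$ be $g\Oo^n$ if $a$ is a unit and $g(x+\mm\Oo^n)$ otherwise. Then $\pi$ is a locally constant surjection from an open subset of an affine space onto $L_n$.

In $\M$, let $\mathbb L_n$ be the set of $z$ with $[z\in\operatorname{dom}\pi]=1$, modulo the relation $[\pi(z)=\pi(z')]=1$. A \emph{local tuple} is a finite tuple from the sorts $\mathbb L_n$. It has a value at each place and is determined by these values, so it may appear in local formulas. Its value at $\infty$ is the \emph{trivial} tuple, whose entries are the standard lattices $\Oo^n$. We regard a bounded element $Z(a)$ of $B$ as local, by identifying it with the class of $(1,0,a)$ in $\mathbb L_1$.

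\begin{lemma}\label{patch}
If $[\exists t\,\theta(t)]=1$, where $t$ ranges over a product of sorts $L_n$, and the trivial tuple satisfies $\theta$ at $\infty$, then $[\theta(s)]=1$ for some local tuple $s$. Every local tuple has a representative whose coordinates are algebraically independent over any given small field.
\end{lemma}
\begin{proof}
The formula $\theta(\pi(z))$ defines a non-empty open set at each finite place, and $\pi$ takes the trivial value at the trivially valued generic point. So Lemma \ref{LG} applies. For the second statement, take $\theta$ to be $t=s$ and use Zariski density and saturation.
\end{proof}

In particular, a local formula that is solvable on a bounded $u$ is satisfied on $u$ by a local tuple. Also, for local tuples $s,s'$ and $w\in B$, there is a \emph{mix} $s[s'/w]$ that equals $s'$ on $w$ and $s$ off $w$.

\begin{lemma}\label{localQE}
Let $F\subset K$ be small and algebraically closed, and let $s,s'$ be local tuples of the same sorts. If $[\theta(s)]\ne0\iff[\theta(s')]\neq0$ for all local formulas $\theta$ over $F$, then $s\equiv_Fs'$.
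\end{lemma}
\begin{proof}
Let $z$ represent $s$ and be algebraically independent over $F$. Let $w$ be a finite tuple from $F(z)^\alg$ extending $z$, with locus $W$ over $F$, and suppose $[\theta(w)]=1$ and $[\psi_i(w)]\neq0$ for finitely many formulas over $F$. By Theorem \ref{QE}(2) and saturation, it suffices to find a Zariski dense set of points of $W$ with these properties whose $z$-part represents $s'$.

Since $w$ is generic, a formula over $F$ that is true of $w$ at a finite place is true on a neighbourhood of $w$ in $W$. The same goes for $\pi(z)=s$. Hence `$\theta\wedge\pi(z)=s$ is dense in $W$' has truth value $1$, and each `$\theta\wedge\psi_i\wedge\pi(z)=s$ is dense in $W$' has non-zero truth value. By hypothesis this remains so with $s'$ in place of $s$. The trivially valued generic point of $W$ satisfies $\theta\wedge\pi(z)=s'$, so Lemma \ref{LG} applies.
\end{proof}

By compactness, every $F$-definable set of local tuples is therefore a finite union of \emph{boxes} over $F$, meaning sets of the form $\{s:[\theta(s)]=1,\ [\psi_1(s)]\ne0,\dots,[\psi_l(s)]\neq0\}$.

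\begin{lemma}\label{acl}
If $F\subset K$ is small and algebraically closed and $s$ is a local tuple, then $k(Fs)=F$.
\end{lemma}
\begin{proof}
By Theorem \ref{QE}, any $a\in K\setminus F$ has conjugates over $F$ outside each small set. So $k(F)=F$ for all such $F$. Now represent $s$ by a tuple $z$ algebraically independent over $F(a)$. Then $a\notin F(z)^\alg\supseteq k(Fs)$.
\end{proof}

\subsection{Principal types}
Let $(W,\theta)$ be admissible and defined over a small algebraically closed field $F$, and let $w$ be the generic point of $W$. Consider the set of all valuations on $F(w)^\alg$ that restrict into $X(F)$ and satisfy $\theta(w)$. By Theorem \ref{QE} it determines a type of $w$ over $F$. By Fact \ref{dense} these types are compatible as $F$ grows, so they form a global type $p_{W,\theta}$, which we call \emph{principal}. Images of such types under definable maps are also called principal.

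Two properties follow directly from the definition. If $w\models p_{W,\theta}|F$, then every automorphism of $F(w)^\alg$ over $F(w)$ is elementary. Also, $p_{W,\theta}\otimes p_{W',\theta'}=p_{W\times W',\theta\wedge\theta'}$. We call realizations of a product of principal types \emph{independent}; this notion does not depend on the order of the factors.

\begin{lemma}\label{definable}
Principal types are definable.
\end{lemma}
\begin{proof}
For a tuple $e$ from $K$, the statement `$w\models p_{W,\theta}|F(e)^\alg$' says the following. The point $w\in W$ is generic over $F(e)$, and $[\theta(w)]=1$. Moreover, whenever a dominant generically finite map $W'\to W$ and a formula $\psi$ have parameters algebraic over $F(e)$, and $[\theta\wedge\psi\text{ is dense in }W']\ne0$, every lift $w'$ of $w$ has $[\psi(w')]\neq0$. Irreducibility and dimension are definable in families \cite{DS}, so this is a partial type in $(w,e)$. Hence $\{e:\phi(w,e)\in p_{W,\theta}\}$ and its complement are both type-definable, for every formula $\phi$.
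\end{proof}

\begin{lemma}\label{max}
Let $D\subseteq K^n$ be $F$-definable, let $x$ be the generic point of a variety $V\subseteq K^n$ over $F$, and let $\Omega=F(x)^\alg$. Let $\mathcal Y$ be the family of sets $j^{-1}X(j\Omega)\subseteq\Val(\Omega)$, for $F$-embeddings $j:\Omega\to K$ with $jx\in D$. Then $\mathcal Y$ has finitely many maximal members, and every member lies in one of them. Each maximal member is the set of valuations defining some $p_{W,\theta}|F$, with $W$ a generically finite cover of $V$.
\end{lemma}
\begin{proof}
By Theorem \ref{QE}(2) and compactness, the condition $jx\in D$ on embeddings is a finite disjunction of conditions `$[\theta(jw)]=1$ and all $[\psi_i(jw)]\ne0$', where $w$ is a finite tuple from $\Omega$ extending $x$. Discard those satisfied by no $j$. For each remaining one, let $Y_\theta$ be the set of valuations that restrict into $X(F)$ and satisfy $\theta(w)$. It contains $j^{-1}X(j\Omega)$ for every $j$ satisfying the condition. So Theorem \ref{QE}(1) applies to $Y_\theta$, and the resulting embedding satisfies the condition too. Thus the finitely many $Y_\theta$ belong to $\mathcal Y$ and are cofinal in it.
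\end{proof}

\subsection{Coordinates and dimension}
The following is proved in Appendix B.

\begin{lemma}\label{coord}
For every imaginary $e$ there are a tuple $b$ from $K$ and a local tuple $s$ such that $b,s\in\acl(e)$ and $e\in\dcl(b,s)$.
\end{lemma}

With Lemma \ref{acl}, this shows that $k(CC')$ is always the algebraic closure of the compositum $k(C)k(C')$. Let $\dim(a/M)$ be the transcendence degree of $k(Ma)$ over $K_M$. The dimension of an $M$-definable set is the largest dimension of its elements.

By compactness, every $M$-definable set $S$ has a \emph{coordinate map}. This is an $M$-definable surjection $f:D\to S$ with fibres of bounded finite size, where $D$ consists of pairs $(b,s)$ as in the lemma. (Finitely many such maps can be merged by padding with constants.) If $\dim S=0$, then $b$ takes finitely many values, all in $M$, and we may take $D$ to consist of local tuples alone.

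\subsection{Generic pieces}
Fix a model $M_1$ and a non-zero bounded $u\in B(M_1)$. Call $x\leqslant u$ \emph{full} if it meets every non-zero element of $B(M_1)$ below $u$, and \emph{thin} if $u\setminus x$ is full. Pairwise disjoint $x_1,\dots,x_n$ are \emph{generic} (in $u$, over $M_1$) if each is full and their union is thin. By Lemma \ref{localQE}, all generic $n$-tuples have the same type over $M_1$.

To obtain one, let $c$ realize $p_{\mathbb A^n,\Oo^n}|M_1$ and put $x_i=u\wedge[v(c_i)>0\text{ and }v(c_j)=0\text{ for }j<i]$. By Lemma \ref{definable}, `$\phi$ holds of generic tuples in $u$' is thus a definable condition on $u$ and the parameters of $\phi$. Any full set can be split into several full sets, by cutting it with a tuple that is generic over a larger model.

\begin{lemma}\label{colour}
Let $x_1,\dots,x_n$ be generic, and let $x_0$ be the complement of their union in $B$. If a local tuple $r$ is algebraic over $M_1x_1\dots x_n$, then on each $x_i$ it agrees with a local tuple $r_i$ from $M_1$.
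\end{lemma}
\begin{proof}
Choose a box over $M_1$, given by $\theta$ and $\psi_1,\dots,\psi_l$, that contains $(r,\overline x)$ and has finite fibre over $\overline x$. On $x_i$, the formula $\theta(t,\overline x)$ is equivalent to a formula $\theta_i(t)$ over $M_1$. Suppose $\theta_i$ has a solution other than $r$ at a finite place in $x_i$. Then there is such a solution $r'$ on a non-zero bounded $w\leqslant x_i$, which we may shrink so that it contains none of the $[\psi_j(r,\overline x)]$. The mixes $r[r'/w']$ for $w'\leqslant w$ are infinitely many elements of the fibre, a contradiction.

So $r$ is the only solution of $\theta_i$ on $x_i$. The element $[\exists t\,\theta_i]$ of $B(M_1)$ contains $x_i$. It therefore contains $u$, and equals $1$ if $i=0$. Now Lemma \ref{patch}, applied in $M_1$, gives $r_i$.
\end{proof}

\section{Local groups}
In this section $G$ is an $M$-definable group with a coordinate map $f$, whose fibres have size at most $n_0$. Genericity refers to a bounded $u$ and a model $M_1\supseteq M$ over which the objects under discussion are defined.

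\begin{definition}\label{def:local}
Suppose local formulas define a group $Z/E$ at each place, where $Z$ is a set of tuples from the sorts $L_n$, and the trivial tuple represents the identity at $\infty$. By Lemma \ref{patch}, the local tuples $s$ with $[s\in Z]=1$, modulo $[E(s,s')]=1$, form a definable group. Such a group is called \emph{local}.
\end{definition}

A section of a local group can be restricted to any element of $B$. We will recover this operation inside $G$, starting from the following identity.

\begin{lemma}\label{rect}
Let $g$ be an $M_1$-definable function into $G$, defined on generic pairs. Suppose $X,X',Y,Y'$ are full, their union is thin, and $X\vee X'$ is disjoint from $Y\vee Y'$. Then
\[g(X,Y)^{-1}g(X,Y')=g(X',Y)^{-1}g(X',Y').\]
\end{lemma}
\begin{proof}
It is enough to treat a generic quadruple. Indeed, we may choose two further full pieces $X'',Y''$, write each side as a product of two terms by inserting $Y''$, and compare both $X$ and $X'$ with $X''$.

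Let $x_0,x_1,\dots,x_n,y_1,\dots,y_n,y_1',\dots,y_n'$ be generic, with $n$ large. Put $a=g(x_1,y_1)\cdots g(x_n,y_n)$, and let $a_i$ be the same product with $y_i'$ in place of $y_i$. Then
\[c_i:=a^{-1}a_i=h_i^{-1}\,g(x_i,y_i)^{-1}g(x_i,y_i')\,h_i,\qquad\text{where }h_i=\prod_{l>i}g(x_l,y_l).\]
Write $a=f(b,r)$ and $c_i=f(b_i,t_i)$. The tuples $b,b_i$ lie in $M_1$ by Lemma \ref{acl}. An automorphism over $M_1$ that swaps $y_i$ with $y_i'$ and fixes the other pieces gives $a_i=f(b,r^i)$. By Lemma \ref{colour}, $r^i=r$ on $w:=x_0\vee\dots\vee x_n$.

\begin{claim}
The number of distinct restrictions of the $t_i$ to $w$ is bounded independently of $n$.
\end{claim}
Let $\chi(b,b';r,r',t)$ be the formula $f(b,r)^{-1}f(b,r')=f(b',t)$. It implies $b'\in k(Mb)$, so by compactness it allows boundedly many $b'$ for each $b$. For each $b,b'$ it is a Boolean combination of conditions $[\theta_j(r,r',t)]\neq0$, and by compactness their number $l$ is bounded independently of $b,b'$. Sort the triples $(r,r',t)$ into at most $4^l$ classes, according to which $[\theta_j]$ meet $w$ and which meet its complement. Each class is closed under mixing along $w$, and $\chi(b,b';\cdot)$ is a union of classes.

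Suppose now that $b_i=b_j$ and that $(r,r^i,t_i)$ and $(r,r^j,t_j)$ lie in the same class. Mixing gives $f(b_j,t_j[t_i/w])=c_j$. For fixed $j$ this leaves at most $n_0$ possibilities for $t_i$ on $w$, which proves the claim.

So there are $1\leqslant i<j$ with $t_i=t_j$ on $w$. The element $c_j$ involves only pieces of index at least $j$. By Lemma \ref{colour}, $t_j$ agrees on $x_0\vee x_i$ with a single tuple from $M_1$, and hence so does $t_i$. Now $t_i$ is a mix of tuples from $M_1$ along the pieces, and the tuples used on $x_0$ and on $x_i$ must agree on all of $u$, because these pieces are full. So an automorphism over $M_1$ that swaps $x_0$ with $x_i$ and fixes the other pieces fixes $t_i$. It therefore fixes $c_i$, and it also fixes $h_i$. This gives the identity for $(x_i,x_0,y_i,y_i')$.
\end{proof}

A \emph{measure} in $G$ is a definable map $\mu:B\to G$ such that $\mu(x\vee y)=\mu(x)\mu(y)$ for disjoint $x,y$, and such that $\mu$ is supported on a bounded element. Here \emph{supported on $w$} means that $\mu(x)=\mu(x\wedge w)$ for all $x$. The \emph{restriction} of $\mu$ to $w$ is the measure $x\mapsto\mu(x\wedge w)$.

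\begin{lemma}\label{commute}
If $\mu,\nu$ are measures and $w,w'$ are disjoint, then $\mu(w)$ and $\nu(w')$ commute.
\end{lemma}
\begin{proof}
We may assume that $w,w'\leqslant u$ lie in $M_1$. Let $x_0,x,y_0,y$ be generic. Apply Lemma \ref{rect} to $g(X,Y)=\nu(w'\wedge Y)\mu(w\wedge X)$ and the sets $x_0,\ x_0\vee x,\ y_0,\ y_0\vee y$. It shows that $\mu(w\wedge x)$ commutes with $\nu(w'\wedge y)$.

Now let $z$ be generic and $z',z''\in\{z,u\setminus z\}$. The pair $(w\wedge z',w'\wedge z'')$ has the form $(w\wedge x,w'\wedge y)$ for some generic $x,y$, since these can be chosen separately on $w$, on $w'$ and on the rest of $u$. The result follows by additivity.
\end{proof}

So the measures form a group $\Lambda$ under pointwise multiplication, and they can be mixed along elements of $B$. For $w\in B$, let $N(w)$ be the set of values $\mu(1)$ of measures supported on $w$. It is a normal subgroup of $G$, because conjugates of measures are measures. Put $N=N(1)$.

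\begin{lemma}\label{germ}
Let $A$ be an $M_1$-definable function into $G$, defined on generic elements of $u$. There is a unique measure $\mu$ supported on $u$ with $A(z\vee x)=A(z)\mu(x)$ for generic $z,x$.
\end{lemma}
\begin{proof}
For thin $x$, choose a full $z$ disjoint from $x$ with $z\vee x$ thin, and put $\mu(x)=A(z)^{-1}A(z\vee x)$. This value does not change if we enlarge $z$ to another such choice $z^+$. To see this, split $z$ into full sets $z_1,z_2$, and apply Lemma \ref{rect} to $A(X\vee Y)$ and the sets $z_1,\ z^+\setminus z_2,\ z_2,\ z_2\vee x$. Given two choices $z,z'$, let $t$ be generic over a model containing everything so far. Then $z\wedge t$, $z'\wedge t$ and their union are also valid choices. So $\mu(x)$ is independent of $z$.

It follows that $\mu(x\vee y)=\mu(x)\mu(y)$ when $x,y$ are disjoint and $x\vee y$ is thin. The values at any two disjoint thin sets then commute, as we see by cutting both with a partition of $u$ into three pieces that are full over a larger model. Every $x\leqslant u$ is a disjoint union of two thin sets, and common refinement shows that $\mu$ extends additively to all of them. The graph of $\mu$ is type-definable, since fullness is, and so $\mu$ is definable. For uniqueness, note that a measure is determined by its generic values, through the formula $\mu(x)=\mu(z)^{-1}\mu(z\vee x)$ for thin $x$.
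\end{proof}

\begin{lemma}\label{Lambda}
The group $\Lambda$, with its evaluation map, is $M$-definable and has dimension $0$. Hence $N$ is $M$-definable of dimension $0$.
\end{lemma}
\begin{proof}
Consider the tuples $e=(b,s,s',u)$ for which $A_e(z)=f(b,s[s'/z])$ is defined at generic $z$ in $u$. They form an $M$-definable set, and Lemma \ref{germ} attaches a measure $\mu_e$ to each. By Lemmas \ref{acl} and \ref{colour}, every measure agrees generically with some $A_e$, and then it equals $\mu_e$. For a given formula, `some instance of it defines $\mu_e$' is a definable condition on $e$. By compactness finitely many formulas suffice, so $\Lambda$ is definable.

For the dimension, it is enough to show that $k(M\mu(z))=K_M$ for generic $z$, since then $b\in M$. This field lies in $K_{M_1}$, so it is the same for all generic $z$. Suppose it contains some $\tau\notin K_M$. Take $n>\dim G$ conjugates $(\mu_i,\tau_i)$ of $(\mu,\tau)$ over $M$, with the $\tau_i$ algebraically independent over $K_M$. Enlarge $M_1$ and $u$ to accommodate them, and let $z_1,\dots,z_n,z$ be generic. Put $c=\prod_i\mu_i(z_i)$, and let $c_i$ be the same product with $z_i\vee z$ in place of $z_i$. Since $c_i\equiv_{M_1}c$ and $k(Mc)\subseteq K_{M_1}$, we have $k(Mc_i)=k(Mc)$. By Lemma \ref{commute}, $c^{-1}c_i=\mu_i(z)$. So every $\tau_i$ lies in $k(Mc)$, contradicting $n>\dim G$.
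\end{proof}

\begin{lemma}\label{key}
Let $F\supseteq K_M$ be a small algebraically closed subfield of $K$, and let $h$ be an $F$-definable function from a set of local tuples to $G$. If $s\equiv_Fs'$ lie in its domain, then $h(s)^{-1}h(s')\in N([s\neq s'])$.
\end{lemma}
\begin{proof}
We may assume that $u=[s\ne s']$ is non-zero. Let $y,z$ be generic in $u$ over a model containing $F,s,s'$, and write $s_x=s[s'/x]$. By Lemma \ref{localQE},
\[(s_y,\,s_{y\vee z},\,z)\equiv_F(s,\,s_z,\,z).\]
Indeed, on $z$ both pairs are $(s,s')$. Off $z$, both pairs have equal entries and satisfy, somewhere, exactly those local formulas over $F$ that $s$ satisfies somewhere. Similarly $s_z\equiv_Fs$, so $h(s_z)$ is defined.

Lemma \ref{germ} gives $h(s_y)^{-1}h(s_{y\vee z})\in N(z)$, and so $h(s)^{-1}h(s_z)\in N(z)$. As $s_z=s'[s/(u\setminus z)]$, symmetry gives $h(s')^{-1}h(s_z)\in N(u\setminus z)$.
\end{proof}

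Call an $M$-definable group \emph{global} if each of its elements $a$ lies in $\dcl(k(Ma))$. This property persists when $M$ is enlarged. A global group of dimension $0$ lies in $M$, and so is finite.

\begin{corollary}\label{quotient}
$G/N$ is global.
\end{corollary}
\begin{proof}
Let $a=f(b,s)$ and $F=k(Ma)$. By Lemma \ref{key}, every automorphism over $F$ fixes the coset $aN$, so $aN\in\dcl(F)$. Since $\dim N=0$, all elements of $aN$ give the same field $F$. So the small set $F$ is invariant over $M$ and $aN$, and hence equals $k(M,aN)$.
\end{proof}

\begin{lemma}\label{kernel}
If $\beta$ is a measure in $\Lambda$, then $\beta(w)$ is supported on $w$ for every $w$. The kernel $\Phi$ of the map $\Lambda\to N$, $\mu\mapsto\mu(1)$, is finite and central.
\end{lemma}
\begin{proof}
We must show that $\beta(w')(w)=1$ for disjoint $w,w'$, which we may take to be bounded. Put $g(x,y)=\beta(w'\wedge y)(w\wedge x)$; this is additive in each variable. For generic $x_0,x,y_0,y$, Lemma \ref{rect} gives $g(x_0,y)=g(x_0\vee x,y)$, so $g(x,y)=1$. We conclude as in Lemma \ref{commute}.

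If $\beta$ takes values in $\Phi$, it follows that $\beta(y)(x)=\beta(x\wedge y)(1)=1$ for all $x,y$. So $\Phi$ has no non-trivial measures. By Corollary \ref{quotient} applied to $\Phi$, it is global of dimension $0$, hence finite. Finally, let $\kappa\in\Phi$ and $\nu\in\Lambda$. Every restriction of their commutator is the commutator of $\kappa$ with a restriction of $\nu$, and so lies in $\Phi$. A non-trivial measure has distinct restrictions to disjoint generic pieces, so this commutator is trivial.
\end{proof}

\begin{theorem}\label{localthm}
$\Lambda$ is definably isomorphic to a local group.
\end{theorem}
\begin{proof}
Let $h:D\to\Lambda$ be a coordinate map, with $D$ a set of local tuples. Apply Lemma \ref{key} to the group $\Lambda$, and then Lemma \ref{kernel}: if $s\equiv_Ms'$ in $D$, then $h(s)$ and $h(s')$ have the same restriction to $[s=s']$. By compactness, $D$ is a union of non-empty boxes $D_1,\dots,D_l$ over $M$, within each of which this conclusion holds for all $s,s'$.

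Let $D_j$ be given by $\theta$ and $\psi_1,\psi_2,\dots$. Choose $t\in D_j$ and $w\in B$ such that both $w$ and its complement meet every $[\psi_i(t)]$. If $[\theta(s)]=1$, then $t[s/w]$ and $s[t/w]$ lie in $D_j$. Let $\iota_j(s)$ be the measure that agrees with $h(t[s/w])$ on $w$ and with $h(s[t/w])$ off $w$. Then $\iota_j$ extends $h|D_j$ and commutes with mixing. Its image $S_j$ is definable and closed under mixing, and the $S_j$ cover $\Lambda$.

We claim that some $S_j$ equals $\Lambda$. Otherwise $l\geqslant2$; choose $\mu_j\notin S_j$ and $\nu_j\in S_j$ for each $j$, all supported on $u$ and defined over $M_1$. Partition $u$ into full sets $z_1,\dots,z_l$, and mix the $\mu_j$ along them. The result lies in some $S_j$, so $\mu_j$ agrees on $z_j$ with an element of $S_j$. The same then holds on every $z_i$, as these have the same type over $M_1$. Off $u$, it agrees with $\nu_j$. So $\mu_j\in S_j$, a contradiction.

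We now have a definable surjection $\iota:\{s:[s\in Z]=1\}\to\Lambda$ that commutes with mixing. Any non-empty definable set of local tuples that is closed under mixing has the form $\{s:[\theta(s)]=1\}$. Indeed, write it as a union of non-empty boxes, and let $\theta$ be the disjunction of their first formulas. As in the second paragraph, a tuple with $[\theta(s)]=1$ agrees, on each part of a finite partition, with a member of one of the boxes.

Apply this to the relations $\iota(s)=\iota(s')$ and $\iota(s)\iota(s')=\iota(s'')$. We obtain local formulas $E$ and $P$ which, by mixing, hold on $w$ exactly when the corresponding equations hold after restriction to $w$. At a finite place $\xi$, every element of $Z$ is the value of some $s$ in the domain of $\iota$, by Lemma \ref{patch}. So $(Z/E,P)$ is the direct limit, over $w\in\xi$, of the groups of measures supported on $w$. The group axioms thus have truth value $1$. At $\infty$ the trivial tuple is idempotent, so it represents the identity.
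\end{proof}

\section{Global groups}
\begin{definition}\label{def:cong}
Let $H$ be a connected algebraic group over $K$. Let $U$ be a local formula that defines an open subgroup of $H$ at every finite place, and holds at the trivially valued generic point of $H$. Then $\Gamma=\{h\in H:[h\in U]=1\}$ is called a \emph{congruence group}.
\end{definition}

By Lemma \ref{LG}, $\Gamma$ is Zariski dense in $H$. The principal type $p_{H,U}$ lies in $\Gamma$ and is invariant under left and right translation by $\Gamma$. In particular $\Gamma$ has no proper definable subgroup of finite index.

For the rest of this section, $G$ is a global $M$-definable group of dimension $d>0$, and $M$ is $\aleph_1$-saturated. We write $k(x)$ for $k(Mx)$ and compute dimensions over $M$. Principal types will be defined over $M$. Call $x\in G$ \emph{wide} if $\dim x=d$. Since $G$ is global, it has a coordinate map whose domain lies in some $K^n$. An element is wide exactly when its coordinates are generic in one of finitely many $d$-dimensional varieties. So wideness is type-definable, and Lemma \ref{max} gives a principal type of wide elements.

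We use two known results. The first is Hrushovski's group configuration theorem \cite[Theorem 5.4.5]{Pi}, in the form used in \cite[Proposition 3.1]{HP}. For the second, see \cite{BS}.

\begin{fact}\label{config}
Let $A_1,\dots,A_6$ be algebraically closed extensions of $K_M$ of transcendence degree $d$. Call the triples $123$, $145$, $256$, $346$ lines. Suppose each field on a line is algebraic over the other two, and any three fields not forming a line are independent over $K_M$. Then there are a connected $d$-dimensional algebraic group $H$ over $K_M$ and generic points $a'\in H(A_1)$, $b'\in H(A_2)$ with $a'b'\in H(A_3)$.
\end{fact}

\begin{fact}\label{isogeny}
In characteristic $0$, a connected finite \'etale cover of a connected algebraic group is an isogeny for a suitable group structure.
\end{fact}

Let $a,b,c$ be independent realizations of a wide principal type. Apply Fact \ref{config} to the fields of $a,\ b,\ ab,\ abc,\ bc,\ c$. We write elements of $G\times H$ as $\bb x=(x,x')$, and call $\bb x$ \emph{matched} if $x$ is wide and $k(x)=k(x')$. Thus $\bb a$, $\bb b$ and $\bb{ab}$ are matched.

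After adjoining $a'$ and $b'$ to the coordinates, $\bb a$ and $\bb b$ are independent realizations of principal types. Let the type $P_0$ of $\bb a$ come from $(W_0,\theta_0)$, where $\dim W_0=d$, and let $\pi_0:W_0\to H$ be the dominant map giving $a'$. Replace $H$ by the largest finite \'etale cover through which $\pi_0$ factors rationally, and lift $a'$ and $b'$. By Fact \ref{isogeny} we retain everything above, and now
\begin{equation}\label{noetale}
\pi_0\text{ factors rationally through no non-trivial finite \'etale cover of }H.
\end{equation}

\begin{lemma}\label{trick}
Suppose $\bb u=\bb g_1\bb g_2=\bb g_3\bb g_4$ with each $\bb g_i$ matched. If $\dim(g_1,g_2)=\dim(g_3,g_4)=2d$ and $\dim(g_1,g_2,g_3,g_4)=3d$, then $\bb u$ is matched.
\end{lemma}
\begin{proof}
Both $k(u)$ and $k(u')$ have transcendence degree $d$. They lie in $k(g_1,g_2)\cap k(g_3,g_4)$, which has transcendence degree at most $2d+2d-3d$.
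\end{proof}

Call $\bb x$ \emph{charted}, and $x'$ a \emph{chart} of $x$, if $\bb x$ and $\bb x\bb y^{-1}$ are matched for $\bb y\models P_0|M\bb x$. For wide $x$, it is enough that
\begin{equation}\label{chart}
x'\in H(k(x))\quad\text{and}\quad x'y'^{-1}\in H(k(xy^{-1})).
\end{equation}
Indeed, $y'$ has dimension $d$ over $k(xy^{-1})$, so (\ref{chart}) forces $\dim x'=d$.

\begin{lemma}\label{charts}
\leavevmode
\begin{enumerate}
\item Realizations of $P_0$ are charted.
\item If $\bb x,\bb z$ are charted and $\dim(x,z)=2d$, then $\bb x\bb z^{-1}$ is matched.
\item Every wide $x$ has a chart, and any two of its charts differ by left multiplication by $H(K_M)$.
\item Let $\bb x$ be charted, and let $\bb y,\bb z$ be independent realizations over $M\bb x$ of one principal type of charted pairs. Then $\bb x\bb y^{-1}\bb z$ is charted.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take independent $\bb a_1,\bb a_2,\bb b$ and apply Lemma \ref{trick} to $\bb a_1\bb a_2^{-1}=(\bb a_1\bb b)(\bb a_2\bb b)^{-1}$. For (2), apply it to $\bb x\bb z^{-1}=(\bb x\bb y^{-1})(\bb z\bb y^{-1})^{-1}$, where $\bb y\models P_0|M\bb x\bb z$.

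For (3), let $\bb t,\bb y$ be independent realizations of $P_0$ over $Mx$, and put $g=xt^{-1}$. Then $t'$ is algebraic over $k(g)k(x)$. By (1), $t'y'^{-1}$ is algebraic over $k(g)k(xy^{-1})$. The field $k(g)$ is algebraically independent from $k(x,y)$ over $K_M$, so its type over $k(x,y)$ in the pure field $K$ is finitely satisfiable in $K_M$. Consider the statement that there is a point of $H$ satisfying these two algebraic dependences, with non-zero leading coefficients. Specializing its parameters from $k(g)$ into $K_M$ gives a point $x'$ as in (\ref{chart}). If $x''$ is another chart, then $x''x'^{-1}=(x''y'^{-1})(x'y'^{-1})^{-1}$ has coordinates in $k(x)\cap k(xy^{-1})=K_M$.

For (4), we first show that $\bb y^{-1}\bb z$ is matched. Let $g$ realize a wide principal type over $M\bb y\bb z$. Choose a chart of $gy$ and write it as $g'y'$. By (2), $\bb g=(g,g')$ is matched, so $g'\in\acl(Mg)$. Since $\bb y$ and $\bb z$ have the same type over $\acl(Mg)$, and $\bb{gy}$ is matched, so is $\bb{gz}$. Now apply Lemma \ref{trick} to $\bb y^{-1}\bb z=(\bb{gy})^{-1}(\bb{gz})$.

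Next, $\bb u=\bb x(\bb y^{-1}\bb z)=(\bb x\bb y^{-1})\bb z$ is matched, by (2) and Lemma \ref{trick}. Finally, for $\bb t\models P_0|M\bb{xyz}$, the same lemma applies to $\bb u\bb t^{-1}=(\bb x\bb y^{-1})(\bb z\bb t^{-1})$.
\end{proof}

Suppose a principal type $P_j$ of charted pairs comes from $(W_j,\theta_j)$, with $\dim W_j=d$, and that $\pi_j:W_j\to H$ gives the chart. Shrinking $W_j$, we may assume that $\pi_j$ is \'etale and that $\theta_j$ is open at every place. Then $Z_j:=\pi_j(\theta_j)$ is a non-empty open subset of $H$ at every place.

\begin{lemma}\label{cover}
There are such types $P_1,\dots,P_l$ for which every wide $x$ has a chart $x'$ with $[x'\in Z_j]=1$ for some $j$.
\end{lemma}
\begin{proof}
Since $P_0$ is definable, each instance of (\ref{chart}) is witnessed by a formula in $(x,x')$ over $M$. By Lemma \ref{charts}(3) and compactness, there is an $M$-definable $C\subseteq G\times H$ whose elements satisfy (\ref{chart}), and which contains a chart of every wide $x$. Take a coordinate map $D\to C$ with $D\subseteq K^n$ and with $x'$ among the coordinates. The elements of $C$ with $x$ wide come from generic points of the $d$-dimensional components of the Zariski closure of $D$. Apply Lemma \ref{max} to each component, and let the $P_j$ be the types given by the maximal members.
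\end{proof}

Let $\bb y_j,\bb z_j\models P_j$, for $0\leqslant j\leqslant l$, all be independent. Put
\[\bb q=\bb y_0^{-1}\bb z_0\cdots\bb y_l^{-1}\bb z_l,\qquad U=Z_0^{-1}Z_0\cdots Z_l^{-1}Z_l,\]
and let $Q$ be the principal type of $\bb q$. By Lemma \ref{charts}(4), $\bb{xq}$ is charted whenever $\bb x$ is charted and $\bb q\models Q|M\bb x$. Taking independent $\bb x_1,\bb x_2\models P_0$ and writing $\bb q=\bb x_i^{-1}(\bb x_i\bb q)$, we see from Lemma \ref{trick} that $\bb q$ is matched. The same holds for a product of two independent realizations of $Q$.

We will use the following remark. Let $h$ be the $H$-component of a non-empty word in independent realizations of the $P_j$, each occurring once with exponent $\pm1$. Then $X(K_M(h))$ consists of the valuations that restrict into $X(K_M)$ and put $h$ in the corresponding word in the sets $Z_j$. Indeed, the word map from the product of the $W_j$ to $H$ is smooth, and the $\theta_j$ define an open set in this product. If the fibre over a generic point of $H$ meets this open set, then it does so in a generic point of the product.

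\begin{lemma}\label{subgroup}
At every finite place, $U$ is an open subgroup of $H$.
\end{lemma}
\begin{proof}
Let $\bb x\models P_0$ be independent from $\bb q$. Then $x'q'$ is a chart of $xq$. By Lemmas \ref{charts}(3) and \ref{cover}, we have $[x'q'\in hZ_j]=1$ for some $j$ and some $h\in H(K_M)$. By the remark and Fact \ref{dense}, at every place the open set $Z_0U$ lies in $hZ_j$ outside a proper closed subvariety.

Work at a finite place, and let $a_1,a_2\in Z_0U$. All $g$ near $1$ have $ga_1,ga_2\in Z_0U$, and for some such $g$ both products avoid that subvariety. So $a_1^{-1}a_2=(ga_1)^{-1}(ga_2)\in Z_j^{-1}Z_j\subseteq U$. Hence $U^{-1}U\subseteq U$.
\end{proof}

The remark also shows that $U$ holds at the trivially valued generic point, so $U$ defines a congruence group $\Gamma$. The next lemma is where (\ref{noetale}) is used.

\begin{lemma}\label{function}
The $H$-component of $Q$ is $p_{H,U}$, and $q\in\dcl(Mq')$ for $\bb q\models Q|M$. Likewise $q_1q_2\in\dcl(M,q_1'q_2')$ for independent realizations $\bb q_1,\bb q_2$ of $Q$.
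\end{lemma}
\begin{proof}
Let $w$ be the tuple of coordinates of all the $\bb y_j,\bb z_j$. We first show that $K_M(q')$ is relatively algebraically closed in $K_M(w)$. The word map has the form $W_0\times W'\to H\times H\to H$, where the first factor maps by $w_0\mapsto\pi_0(w_0)^{-1}$ and the last map is multiplication. Passing to the relative algebraic closure of $K_M(H)$ in $K_M(W')$, we may assume that $W'\to H$ is generically finite. After shrinking, $W_0$ and $W'$ are finite \'etale over open sets $H_0,H_1\subseteq H$.

Let $\widetilde H$ be the normalization of $H$ in the relative algebraic closure of $K_M(q')$ in $K_M(W_0\times W')$. Multiplication $H_0\times H_1\to H$ is smooth and surjective, with geometrically irreducible fibres. So the pullback of $\widetilde H$ is an irreducible normal cover of $H_0\times H_1$. It is dominated by the \'etale cover $W_0\times W'$, so it is \'etale. By descent $\widetilde H\to H$ is \'etale, hence an isogeny. Fixing a point of $W'$, then translating and inverting, we find that $\pi_0$ factors through $\widetilde H$. By (\ref{noetale}), $\widetilde H=H$.

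Therefore every automorphism of $k(q')$ over $K_M(q')$ extends to an automorphism of $k(w)$ over $K_M(w)$. The extension is elementary and fixes $q$. Since $q\in\dcl(k(q))=\dcl(k(q'))$, we get $q\in\dcl(Mq')$. Moreover $X(k(q'))$ is Galois invariant, so it is the full preimage of $X(K_M(q'))$. By the remark, $q'\models p_{H,U}|M$. Two $M$-definable types that agree over $M$ are equal, so the $H$-component of $Q$ is $p_{H,U}$. The argument for $\bb q_1\bb q_2$ is the same.
\end{proof}

\begin{theorem}\label{globalthm}
There is a definable homomorphism $\psi:\Gamma\to G$ with finite central kernel and with image of finite index.
\end{theorem}
\begin{proof}
Write $p=p_{H,U}$. By Lemma \ref{function} there are $M$-definable functions $\phi,\phi_2$ with $q=\phi(q')$, and with $\phi(x)\phi(y)=\phi_2(xy)$ for independent $x,y\models p$. Let $\gamma\in\Gamma$, and let $x,z\models p$ be independent over $M\gamma$. By translation invariance we may take $y=x^{-1}z$, with either $x$ or $\gamma x$ as first factor. This gives
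\[\phi(\gamma x)\phi(x)^{-1}=\phi_2(\gamma z)\phi_2(z)^{-1}.\]
So the left side does not depend on $x\models p|M\gamma$; call it $\psi(\gamma)$. Then $\psi$ is a homomorphism, and it is definable because $p$ is.

The value $\psi(x)^{-1}\phi(x)$ is the same at $x$ and at $\gamma x$. Two independent realizations of $p$ are related in this way, so it is a constant $g_0\in G(M)$. Thus $q=\psi(q')g_0$.

Suppose $\psi(\kappa)=1$, and let $x\models p|M\kappa$. Then $\phi(\kappa x)=\phi(x)$, so $k(\kappa x)=k(x)$. The coordinates of $\kappa$ thus lie in $k(x)\cap k(\kappa)=K_M$. So the kernel is small, hence finite. It is normalized by a Zariski dense subgroup of the connected group $H$, so it is central.

Finally, let $x\in G$ be wide, with a chart satisfying $[x'\in Z_j]=1$. Choose $h\in H(K_M)$ with $[h\in Z_j]=1$. Then $\gamma=h^{-1}x'$ lies in $\Gamma$. For $\bb q\models Q|M\bb x$ we have
\[x\psi(\gamma)^{-1}=(xq)\,g_0^{-1}\,\psi(h^{-1}x'q')^{-1}.\]
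The left side is algebraic over $Mx$. The right side is algebraic over $M$ and $x'q'$, because $\bb{xq}$ is matched. Since $k(x)\cap k(x'q')=K_M$ and $G$ is global, this element lies in $G(M)$. Every coset of $\psi(\Gamma)$ contains a wide element, so $G=G(M)\psi(\Gamma)$. A definable subgroup of small index has finite index.
\end{proof}

\section{Groups and fields}
For fixed choices of defining formulas, the conclusions below are first-order statements about the parameters. So they hold in every model of $T$, including $\Zt$, with parameters from that model.

\begin{theorem}\label{main}
Every group $G$ interpretable in a model of $T$ has definable normal subgroups $N\leqslant G^0$ such that:
\begin{enumerate}
\item $G/G^0$ is finite;
\item $G^0/N$ is definably isomorphic to the quotient of a congruence group by a finite central subgroup;
\item $N$ is definably isomorphic to the quotient of a local group by a finite central subgroup.
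\end{enumerate}
\end{theorem}
\begin{proof}
Take $N$ as in Section 3. Then (3) follows from Lemma \ref{kernel} and Theorem \ref{localthm}. By Corollary \ref{quotient}, $G/N$ is global. If it has dimension $0$, put $G^0=N$. Otherwise let $G^0$ be the preimage of the subgroup $\psi(\Gamma)$ from Theorem \ref{globalthm}. This is the smallest definable subgroup of finite index in $G/N$, so it is normal.
\end{proof}

If $N\ne1$, then some measure is non-trivial at generic pieces $z,z'$, so the normal subgroups $N(z)$ and $N(z')$ are non-trivial. Their intersection is finite. Indeed, if $\mu(1)=\nu(1)$ with $\mu,\nu$ supported on $z,z'$ respectively, then $\mu$ is the restriction to $z$ of $\mu\nu^{-1}\in\Phi$. So an infinite group with $N\ne1$ has a proper non-trivial subgroup of the form $N(w)$.

A group is \emph{definably simple} if it is non-abelian and has no proper non-trivial definable normal subgroup.

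\begin{corollary}\label{simple}
Every infinite definably simple group interpretable in a model of $T$ is definably isomorphic to the group of $K$-points of a simple algebraic group of adjoint type.
\end{corollary}
\begin{proof}
By the preceding paragraph $N=1$, so $G\cong\Gamma/\Phi'$ with $\Gamma$ given by $(H,U)$ and $\Phi'$ finite central. Let $H_1$ be a non-trivial connected closed normal subgroup of $H$. The trivially valued generic point of $H_1$ is a quotient of two trivially valued generic points of $H$, so it satisfies $U$. Hence $\Gamma\cap H_1$ is a congruence group in $H_1$, and is infinite. By simplicity it maps onto $G$, so $H_1=H$. Thus $H$ is almost simple, and we may regard it as a matrix group.

Suppose $U\neq H$ on a non-zero bounded $w$. By a theorem of Tits \cite{Pr}, over an algebraically closed field with a non-trivial real valuation, every proper open subgroup of an almost simple group is bounded in the valuation. This applies at each maximal ideal of $\Zt$, and so, for definable subgroups, at each finite place of $\M$.

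For $0\ne c\in R$, let $U'$ equal $U$ off $w$, and on $w$ let it consist of the $g\in U$ all of whose $U$-conjugates are congruent to $1$ modulo $c\Oo$. This is an open normal subgroup of $U$, and it gives an infinite normal congruence subgroup $\Gamma'$ of $\Gamma$. Given $\gamma\in\Gamma\setminus\Phi'$, we can choose $c$ of such large valuation on $w$ that $\gamma\notin\Gamma'\Phi'$. This contradicts simplicity. So $\Gamma=H(K)$, and $\Phi'$ must be its centre.
\end{proof}

The last step of the next proof, letting a field act on a tangent space, is as in \cite{HHP}.

\begin{corollary}\label{fields}
Every infinite field interpretable in a model of $T$ is definably isomorphic to the fraction field of that model.
\end{corollary}
\begin{proof}
Let $G$ be the additive group of such a field $\mathbb F$. Each $N(w)$ is an ideal, since scalar multiples of measures are measures. So $N=0$. The smallest definable subgroup of finite index is also an ideal, so $G\cong\Gamma/\Phi'$, where $\Gamma$ is a congruence group in a commutative group $H$ of dimension $d>0$.

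For $\lambda\in\mathbb F$, let $\Gamma_\lambda\leqslant\Gamma\times\Gamma$ be the preimage of the graph of multiplication by $\lambda$. It projects onto the first factor with finite kernel. By Lemma \ref{acl} its Zariski closure has dimension $d$, so the Lie algebra of the closure is the graph of an endomorphism $\rho(\lambda)$ of the Lie algebra of $H$. Any $d$-dimensional algebraic subgroup of $H\times H$ containing $\Gamma_\lambda$ has this same Lie algebra. It follows by compactness that $\rho$ is definable. It also follows, by adding and composing the algebraic correspondences, that $\rho$ is a unital ring homomorphism.

A common eigenvector of $\rho(\mathbb F)$ now gives a definable embedding of $\mathbb F$ onto a subfield $K'\subseteq K$. Suppose $c\in K\setminus K'$. As $K'$ is infinite, we may choose $x,y\in K'$ algebraically independent over $c$ and the parameters. They are definable from these parameters and the single element $x+cy$, contradicting Lemma \ref{acl}. So $K'=K$.
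\end{proof}

\begin{corollary}
Every ring that is interpretable in $\Zt$ and elementarily equivalent to $\Zt$ is definably isomorphic to $\Zt$.
\end{corollary}
\begin{proof}
By Corollary \ref{fields} applied to its fraction field, such a ring is definably isomorphic to a subring $S\subseteq\Qt$. Each irreducible polynomial over $\mathbb Z$ has as many roots in $S$ as in $\Zt$, namely all or none. So $S=\Zt$.
\end{proof}

\appendix
\section{Proof of quantifier elimination}
\begin{fact}[Rumely \cite{Ru}]\label{Rumely}
A closed irreducible subvariety of affine space over $\Qt$ that has a point over $\Zt_\pp$ for every maximal ideal $\pp$ has a point over $\Zt$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{LG}]
Adding an inequation to $\theta$ preserves the hypotheses, so it suffices to find one point. We may also assume that $V$ is affine. The statement is then first-order in the parameters, so we may work in $\Zt$.

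Let $g$ be the product of those polynomials in $\theta$ that do not vanish identically on $V$. Restrict to $g\ne0$ and adjoin $1/g$ as a coordinate, so that $V$ is closed in $\mathbb A^n$. For $\pp$ outside a bounded set $u$, a fixed point of $V$ and the coefficients of these polynomials are $\pp$-integral. For such $\pp$, each of the polynomials takes unit values on $V(\Zt_\pp)$. So $\theta$ holds on $V(\Zt_\pp)$, as it does at the trivially valued generic point.

Since $B$ is atomless, we may choose disjoint non-empty bounded sets $u_i\subseteq[\theta\wedge\psi_i\text{ is dense in }V]$. Enlarge $u$ to contain them. At each $\pp\in u$ there are $c\in V$ and $\rho\ne0$ such that $\theta$ holds on $V\cap(c+\rho\Oo^n)$, as does $\psi_i$ if $\pp\in u_i$. This is a local formula in $(c,\rho)$. By compactness of $u$, finitely many pairs $(c_j,\rho_j)$ suffice, on the parts $w_j$ of a partition of $u$ in $B$.

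Fractional ideals of number fields become principal in $\Zt$, so there is $\rho$ with the valuation of $\rho_j$ on each $w_j$ and with valuation $0$ off $u$. By the Chinese remainder theorem there is $c\in\Qt^n$ that lies in $c_j+\rho_j\Oo^n$ on each $w_j$ and is integral off $u$. The variety $\rho^{-1}(V-c)$ has an integral point at every $\pp$. Fact \ref{Rumely} gives a point of $V\cap(c+\rho\Zt^n)$, which is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QE}]
For (1), take a finite tuple from $E$ with locus $V$ over $F$, a formula $\theta$ over $F$ that holds of it throughout $Y$, and finitely many formulas $\psi_i$ that each hold of it somewhere in $Y$. By Fact \ref{dense}, the assumptions on $Y$ give the hypotheses of Lemma \ref{LG}. By that lemma and saturation, there is an embedding $j$, independent from the given small set, such that $jY$ and $X(jE)$ meet the same clopen sets. Both sets are closed, so they are equal.

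By (1), the isomorphisms in (2) form a back-and-forth system. They preserve $R=\{a:[a\in\Oo]=1\}$, so they are elementary.
\end{proof}

\section{Proof of Lemma \ref{coord}}
We use the theorem of \cite{HHM} that each completion of ACVF eliminates imaginaries in the field sort together with the sorts $S_n$ and $T_n$.

\begin{lemma}\label{code}
Let $E$ be a $\varnothing$-definable equivalence relation on field tuples in ACVF. Then Lemma \ref{coord} holds for the class $e$ of any tuple $c$ under the relation $[E(c,c')]=1$.
\end{lemma}
\begin{proof}
By \cite{HHM} and compactness, $E$ is the relation of having the same image under finitely many $\varnothing$-definable functions, uniformly in the residue characteristic. So we may assume that $E$ is $h(c)=h(c')$ for a single function $h$, with values in the field, in $S_n$, or in $T_n$.

In the first case, the value $h(c)$ is algebraic over $\mathbb Q(c)$ at every place. By compactness it takes finitely many values $b_i$, on a partition $(u_i)$ of $1$. An automorphism fixes $e$ exactly when it permutes the pairs $(b_i,u_i)$. Each $u_i$ is interdefinable with a bounded element, namely itself or its complement, so we are done.

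For the other cases, note that over a trivially valued algebraically closed field, the only definable element of the value group is $0$, and the definable residues are those of the field itself. This follows from quantifier elimination. Applying it to the determinant and the least coordinate valuation of a lattice, we see that the only definable lattice is $\Oo^n$. So if $h$ takes values in $S_n$, then $h(c)$ is trivial at $\infty$. By Lemma \ref{patch} there is $s\in\mathbb L_n$ with $[s=h(c)]=1$, and $s$ is interdefinable with $e$.

If $h$ takes values in $T_n$, then at $\infty$ we have $h(c)=b+\mm\Oo^n$ for a unique $b\in K^n$. Let $s\in\mathbb L_n$ equal $h(c)$ on the bounded set $[h(c)\ne b+\mm\Oo^n]$, and be trivial elsewhere. Then $(b,s)$ is interdefinable with $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coord}]
By Lemma \ref{code}, it suffices to find a class $e'$ of the kind considered there with $e'\in\acl(e)$ and $e\in\dcl(e')$. Let $M$ be an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous model containing $e$, and put $F=K_M$. Write $e$ as a value of a $\varnothing$-definable function $g$ on a subset of $K^n$. Let $V$ be a component of the Zariski closure of $D=g^{-1}(e)$. The automorphisms of $M$ fixing $e$ and $V$ form a subgroup $\Sigma$ of finite index in $\operatorname{Aut}(M/e)$.

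Let $x$ and $\Omega$ be as in Lemma \ref{max}, and let $Y_1,\dots,Y_r$ be the maximal members of $\mathcal Y$. Here $r\geqslant1$, because $D\cap V$ is Zariski dense in $V$. Any automorphism $\tau$ of $\Omega$ that fixes $x$ and extends an element of $\Sigma$ permutes the $Y_i$. Let $L$ be the fixed field of the subgroup of $\operatorname{Gal}(\Omega/F(x))$ that stabilizes every $Y_i$. It is a finite Galois extension of $F(x)$, stable under every such $\tau$. The Galois group over $L$ is transitive on the extensions of each valuation of $L$. So $Y_1$ is cut out, among the valuations restricting into $X(F)$, by a local formula over $L$.

\begin{claim}
$L=F(x,y)$ for some $y$ such that the locus $W$ of $(x,y)$ over $F$ is defined over $k(e)$.
\end{claim}
Let $m=[L:F(x)]$. Choose a primitive element whose minimal polynomial is $P(x,c,t)$, with $P$ a polynomial over $\mathbb Z$ that is monic in $t$, and $c$ a tuple from $F$. Let $C$ be the set of $c'$ such that $P(x,c',t)$ is irreducible over $F(x)$ and has $m$ distinct roots in $L$. The number of distinct irreducible factors of $P(x,c',t)$ over the function field of a variety is the number of top-dimensional components of the associated finite cover. This number is constructible in $c'$ \cite{DS}, so $C$ is constructible. It is also $\Sigma$-invariant, so it is defined over the algebraically closed field $k(e)$ and has a point $c'$ there. Since $V$ too is defined over $k(e)$, any root $y$ of $P(x,c',t)$ proves the claim.

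Let $c_0$ be a tuple from $k(e)$ generating the field of definition of $W$, and let $\theta(x,y,c)$ cut out $Y_1$, with $c$ from $F$. In ACVF, declare $(c_0,c)$ equivalent to $(c_0,c')$ when the symmetric difference of $\theta(\cdot,c)$ and $\theta(\cdot,c')$ is not dense in $W=W_{c_0}$. (Where the first tuple does not define an irreducible variety, use equality.) Let $e'$ be the resulting class of $(c_0,c)$, as in Lemma \ref{code}.

An automorphism $\sigma$ of $M$ fixing $c_0$ extends to an automorphism $\tau$ of $\Omega$ fixing $x$ and $y$. By Fact \ref{dense}, the class $\sigma(e')$ and the set $\tau Y_1$ determine one another. If $\sigma$ also fixes $e$, then $\tau Y_1$ is one of the $Y_i$. So $e'\in\acl(e,c_0)=\acl(e)$. If instead $\sigma$ fixes $e'$, then it fixes $c_0$, and $\tau Y_1=Y_1$. By Theorem \ref{QE}(2), $\sigma$ then fixes the type of $x$ over $M$ that $Y_1$ determines. This type contains $g(x)=e$, so $\sigma(e)=e$. Hence $e\in\dcl(e')$.
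\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BM} A. Berarducci and M. Mamino, \emph{Groups definable in two orthogonal sorts}, Israel J. Math. 208 (2015).
\bibitem{BS} M. Brion and T. Szamuely, \emph{Prime-to-$p$ \'etale covers of algebraic groups and homogeneous spaces}, Bull. London Math. Soc. 45 (2013).
\bibitem{DH} J. Derakhshan and E. Hrushovski, \emph{Imaginaries, products and the adele ring}, arXiv:2309.11678.
\bibitem{vdD} L. van den Dries, \emph{Elimination theory for the ring of algebraic integers}, J. Reine Angew. Math. 388 (1988).
\bibitem{DM} L. van den Dries and A. Macintyre, \emph{The logic of Rumely's local-global principle}, J. Reine Angew. Math. 407 (1990).
\bibitem{DS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984).
\bibitem{GL} B. Gonz\'alez Leandro, \emph{Imaginaries in perfect bounded pseudo algebraically closed fields with finitely many independent valuations}, arXiv:2604.00123.
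\bibitem{HHP} Y. Halevi, A. Hasson and Y. Peterzil, \emph{Interpretable fields in various valued fields}, Adv. Math. 404 (2022).
\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006).
\bibitem{HP} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. 85 (1994).
\bibitem{Jo} W. Johnson, \emph{On the proof of elimination of imaginaries in algebraically closed valued fields}, Notre Dame J. Form. Log. 61 (2020).
\bibitem{MR} S. Montenegro and S. Rideau-Kikuchi, \emph{Imaginaries, invariant types and pseudo $p$-adically closed fields}, arXiv:1802.00256.
\bibitem{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
\bibitem{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).
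\bibitem{PS} A. Prestel and J. Schmid, \emph{Existentially closed domains with radical relations}, J. Reine Angew. Math. 407 (1990).
\bibitem{Ru} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. 368 (1986).
\bibitem{St} A. Stonestrom, \emph{Some model theory of $\Th(\mathbb N,\cdot)$}, arXiv preprint, 2021.
\bibitem{Wa} F. O. Wagner, \emph{The right angle to look at orthogonal sets}, J. Symb. Log. 81 (2016).
\end{thebibliography}

\end{document}
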